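# Guaranteed lower bounds of arbitrary order for the Gross–Pitaevskii ground-state energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauck and Liang obtained a guaranteed lower bound for the Gross–Pitaevskii ground-state energy from a hybrid high-order (HHO) method. It requires a piecewise constant potential, and it is only of second order because Jensen's inequality is not available for higher-order projections. We prove a substitute inequality that holds for every polynomial degree. It gives a guaranteed lower bound for every degree $k$ and every bounded nonnegative potential, with the optimal order $h^{2k+2}$. A second bound needs only a linear matrix eigenvalue problem and has the optimal order in both $h$ and $k$. We also obtain a guaranteed enclosure of the chemical potential of width $O(h^{2k+2})$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope, not necessarily convex. Let $0\le V\in L^\infty(\Omega)$ and $\kappa>0$. We write $(\cdot,\cdot)_S$ and $\|\cdot\|_S$ for the $L^2(S)$ product and norm, and omit $S=\Omega$. Put
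$$
N_S(w)=\int_S\Big(\tfrac12Vw^2+\tfrac\kappa4w^4\Big),\qquad \mathcal E(w)=\tfrac12\|\nabla w\|^2+N_\Omega(w),\qquad E=\min_{w\in H^1_0,\ \|w\|=1}\mathcal E(w).
$$
For $0\le\rho\in L^\infty(\Omega)$ let $W_\rho=V+\kappa\rho$. Let $\lambda_1(\rho)<\lambda_2(\rho)\le\dots$ be the Dirichlet eigenvalues of the form $H_\rho(w,y)=(\nabla w,\nabla y)+(W_\rho w,y)$. Completing the square gives
$$
N_S(w)=\tfrac12(W_\rho w,w)_S-\tfrac\kappa4\|\rho\|_S^2+\tfrac\kappa4\|w^2-\rho\|_S^2. \tag{1}
$$

We use the following classical facts (cf. [5]). The minimiser $u$ is unique up to sign, and we take $u>0$. With $W_*=V+\kappa u^2$ it solves $-\Delta u+W_*u=\lambda u$, where $\lambda=\lambda_1(u^2)$ is the chemical potential. Testing with $(u-\sqrt{\lambda/\kappa})_+$ shows that $\kappa u^2\le\lambda$. By (1), $E=\frac\lambda2-\frac\kappa4\|u^2\|^2$.

### Previous results

We call a bound *guaranteed* if all its hypotheses can be checked on the given mesh.

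- Gallistl, Hauck, Liang and Peterseim [1] obtain a guaranteed lower bound for $E$ by post-processing a lowest-order mixed method.
- Hauck and Liang [2, Thm. 3.1] prove $E_h^0\le E$ for the global minimum $E_h^0$ of a modified HHO energy. They assume that $V$ is piecewise constant and that $4h^2E_h^0/\pi^2\le1-\sigma(\pi^{-2}+C_{\rm tr})$, where $\sigma$ is their stabilisation parameter and $C_{\rm tr}$ is an explicit trace constant. The error is $O(h^2)$, with no gain from higher degrees. Other potentials are replaced by their elementwise minimum $V_h$. This lowers the energy by at least $\frac12\int(V-V_h)u^2$, which is of order $h$ for the harmonic trap.
- Zhang, Zhu and Chen [3] prove a lower-bound property for the low-order element $EQ_1^{\rm rot}$.
- Lu and Zhai [4] treat weak Galerkin methods of any degree for $d=2$. In our indexing they obtain $0\le E-E_h\lesssim h^{2k+2-2\delta}$, where $\delta>0$ is a parameter of the method. They also obtain lower and upper bounds for $\lambda$ of order at most two. These inequalities hold for sufficiently small $h$, with no computable threshold.
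- For periodic plane-wave problems, Bordignon et al. [6] use convexity in the density to reduce guaranteed energy bounds to linear eigenvalue bounds.

For linear problems, direct hybrid lower bounds are developed in [7, 8, 9]. The classical Temple and Lehmann–Goerisch bounds can be of high order but need a lower bound for the next eigenvalue. Liu [10] gives spectral bounds for Schrödinger operators without such information, at second order.

### What is new

1. A direct guaranteed lower bound for all $k$ and all bounded $V\ge0$, on the unknowns of [2], of order $h^{2k+2}$ for smooth $u$. Without any regularity assumption, its error is equivalent to the squared best-approximation error up to oscillation (Theorems 1(a) and 2).
2. A guaranteed lower bound that needs no mesh condition, no spectral gap information and no global minimisation of a nonconvex function. Its error is $O((h/(k+1))^{2s})$ for $u\in H^{s+1}$, $1\le s\le k+1$, uniformly in $k$ (Theorem 1(b) and Corollary 3).
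3. Guaranteed enclosures of $u$ in $H^1$ and of $\lambda$, of the optimal orders $h^{k+1}$ and $h^{2k+2}$ (Theorem 4).

The guarantees contain only explicit constants. They presuppose exact integration; for piecewise polynomial data all integrands are polynomials. The constants in the convergence rates are not explicit.

## 2. The method and the main results

Let $\mathcal T$ be a conforming simplicial mesh with faces $\mathcal F$, element diameters $h_T$, and $h=\max h_T$. Let $\Pi_n$ be the $L^2$ projection onto the piecewise polynomials $\mathbb P_n(\mathcal T)$, applied componentwise, with $\Pi_{-1}=0$. Fix $k\ge0$ and set
$$
\Pi=\Pi_{k+1},\qquad Q=1-\Pi,\qquad r(w)=\|(1-\Pi_k)\nabla w\|.
$$
Let $\pi_k$ be the facewise $L^2$ projection onto $\mathbb P_k(\mathcal F)$.

As in [2], $\hat U_h$ consists of the pairs $\hat v=(v,v_{\mathcal F})\in\mathbb P_{k+1}(\mathcal T)\times\mathbb P_k(\mathcal F)$ with $v_{\mathcal F}=0$ on $\partial\Omega$. For $w\in H_0^1(\Omega)$ put $Iw=(\Pi w,\pi_kw)$. Define $G\hat v\in\mathbb P_k(\mathcal T)^d$ by
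$$
(G\hat v,q)_T=(\nabla v,q)_T+(v_{\mathcal F}-v,q\cdot\mathbf n)_{\partial T}\qquad\text{for all }q\in\mathbb P_k(T)^d. \tag{2}
$$
Integration by parts gives $GIw=\Pi_k\nabla w$.

Let $x_T$ be the barycentre of $T$. The function $\omega_T=(x-x_T)\cdot\mathbf n$ is a positive constant on each face of $T$. Set
$$
\tau_T=\frac{(k+2)\,\omega_T}{2h_T^2},\qquad \beta|_T=\beta_T=\frac{(k+2)(k+2+d)}{h_T^2},\qquad\beta_*=\min_T\beta_T,
$$
$$
s_h(\hat v,\hat w)=\sum_T\big(\tau_T(\pi_kv-v_{\mathcal F}),\pi_kw-w_{\mathcal F}\big)_{\partial T},\qquad a_h(\hat v,\hat w)=(G\hat v,G\hat w)+s_h(\hat v,\hat w).
$$
This is the Lehrenfeld–Schöberl stabilisation (cf. [7]) with particular weights.

**The direct bound.** For $v\in\mathbb P_{k+1}(T)$ define
$$
R_T(v)=\frac{\|Q(Vv+\kappa v^3)\|_T^2}{2\beta_T},\qquad J_T(v)=\frac{N_T(v)^2}{N_T(v)+R_T(v)},\qquad J_T(0)=0,
$$
and set
$$
\mathcal E_h(\hat v)=\tfrac12a_h(\hat v,\hat v)+\sum_TJ_T(v),\qquad E_h=\min_{\hat v\in\hat U_h,\ \|v\|=1}\mathcal E_h(\hat v).
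$$
Since $0\le J_T\le N_T$, the function $J_T$ is continuous. The form $s_h$ controls the face unknowns, so the minimum is attained.

**The linear certificate.** For $0\le\rho\in L^\infty(\Omega)$ define
$$
B_\rho(\hat v,\hat w)=a_h(\hat v,\hat w)+(W_\rho v,w)-\big(\beta^{-1}Q(W_\rho v),Q(W_\rho w)\big). \tag{3}
$$
Let $\mu_j(\rho)$ be the supremum of those $\mu\in[0,\beta_*]$ for which the form $B_\rho(\hat v,\hat w)-\mu(v,w)$ has fewer than $j$ negative eigenvalues, with $\sup\emptyset=0$. This is the $j$-th eigenvalue of a sparse matrix pencil, cut off to $[0,\beta_*]$. A trial value $\mu$ can be verified by one symmetric factorisation. Put
$$
L_h(\rho)=\tfrac12\mu_1(\rho)-\tfrac\kappa4\|\rho\|^2.
$$

**Theorem 1 (guaranteed bounds).** *On every mesh and for every $k\ge0$ the following hold.*

*(a) $\min\{E_h,\beta_*/4\}\le E$. In particular,*
$$
4h^2E_h\le(k+2)(k+2+d)\quad\Longrightarrow\quad E_h\le E.
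$$

*(b) For every $0\le\rho\in L^\infty(\Omega)$, we have $\mu_j(\rho)\le\lambda_j(\rho)$ for all $j$, and $L_h(\rho)\le E$.*

To state the accuracy, put $\epsilon|_T=\epsilon_T=h_T/(k+1)$ and $\bar\epsilon=h/(k+1)$. Define
$$
\|\hat v\|_h^2=a_h(\hat v,\hat v)+\|v\|^2,\qquad \mathcal C(\Phi,\hat v)=(G\hat v,\Phi)+(v,\operatorname{div}\Phi),
$$
$$
\operatorname{osc}=\|\epsilon(1-\Pi_k)\Delta u\|,\qquad \eta=r(u)+\operatorname{osc}+\sup_{\|\hat v\|_h=1}|\mathcal C(\nabla u,\hat v)|.
$$
Unless stated otherwise, constants, including those hidden in $\lesssim$, depend only on $\Omega$, $V$, $\kappa$ and the shape regularity of $\mathcal T$. In particular they are independent of $h$ and $k$.

**Theorem 2 (accuracy).** *There are $c_0,C>0$ with the following properties.*

*(a) If $h^2(k+1)^{d-2}\le c_0$, then*
$$
\tfrac1{16}\,r(u)^2\le E-E_h\le C\eta^2.
$$
*Every minimiser $\hat u_h$ with $(u_h,u)\ge0$ then satisfies $\|u-u_h\|+\|\nabla u-G\hat u_h\|\le C\eta$.*

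*(b) If $\rho\ge0$ and $\bar\epsilon+\|\epsilon\rho\|_{L^\infty}+\|\rho-u^2\|\le c_0$, then*
$$
0\le E-L_h(\rho)\le C\big(\eta^2+\|\rho-u^2\|^2\big).
$$

*(c) We always have $\eta\le C_k\,(r(u)+\operatorname{osc})$, where $C_k$ may also depend on $k$. If $u$ is piecewise $H^{s+1}$ for an integer $1\le s\le k+1$, then*
$$
\eta\le C\,\|(2\epsilon)^sD^{s+1}u\|,
$$
*with elementwise derivatives and with $C$ independent of $s$.*

Thus $0\le E-E_h=O(h^{2k+2})$ when $u\in H^{k+2}(\Omega)$. In (b), one can take the density of any good approximation from $X_h=\mathbb P_{k+1}(\mathcal T)\cap H_0^1(\Omega)$.

**Corollary 3.** *Let the meshes be quasi-uniform and let $u\in H^{s+1}(\Omega)$ for an integer $1\le s\le k+1$. Let $v\in X_h$ satisfy $\|v\|=1$ and $\|v-u\|_{H^1}\le C_0\bar\epsilon^{\,s}$. Then $L_h(v^2)\le E\le\mathcal E(v)$, and for sufficiently small $\bar\epsilon$,*
$$
\mathcal E(v)-L_h(v^2)\le C\Big(\frac h{k+1}\Big)^{2s}.
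$$
*Here $C$ and the threshold may also depend on $s$, $C_0$ and the quasi-uniformity constant.*

The hypothesis on $v$ is the usual $hp$ error estimate for the conforming Galerkin ground state, which is quasi-optimal in $H^1$ [5]. The enclosures of $u$ and $\lambda$ are stated in Section 6.

## 3. Local inequalities

**Lemma A.** *Let $T$ be a simplex, $n\ge0$, $w\in H^1(T)$, $e=w-\Pi_nw$ and $g=(1-\Pi_{n-1})\nabla w$. Then*
$$
\|e\|_T^2\le\frac{h_T^2}{4(n+1)(n+1+d)}\|g\|_T^2, \tag{4}
$$
$$
\int_{\partial T}\omega_Te^2\le\frac{h_T^2}{n+1}\|g\|_T^2. \tag{5}
$$
*If $\phi\in\mathbb P_n(T)$ is orthogonal to $\mathbb P_{n-1}(T)$, then*
$$
\int_{\partial T}\omega_T\phi^2=(2n+d)\|\phi\|_T^2. \tag{6}
$$

The proof uses the Legendre operator of the simplex, as in Braess and Schwab [11]. Trace estimates of the order in (5) go back to Chernov [12].

*Proof.* Place the origin at $x_T$. Let $x_i$ be the vertices and $b_i$ the barycentric coordinates, and put
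$$
A(x)=\sum_ib_i(x)(x_i-x)(x_i-x)^\top=\sum_ib_i(x)x_ix_i^\top-xx^\top.
$$
For a unit vector $y$, the number $y^\top Ay$ is the variance of a random variable with values in an interval of length at most $h_T$. Hence $0\le A\le h_T^2/4$. Also $A\mathbf n=0$ on $\partial T$: on the face opposite $x_j$ we have $b_j=0$, and $(x_i-x)\cdot\mathbf n=0$ for $i\ne j$.

The operator $\mathcal L\phi=-\operatorname{div}(A\nabla\phi)$ is therefore symmetric on polynomials. The second formula for $A$ and Euler's identity give $\mathcal L\phi-m(m+d)\phi\in\mathbb P_{m-1}$ for $\phi\in\mathbb P_m$. By symmetry, $\mathcal L=m(m+d)$ on $\mathbb P_m\cap\mathbb P_{m-1}^\perp$.

By density it suffices to prove (4) for polynomial $w$. Then $e=\mathcal L\phi$ for a polynomial $\phi\perp\mathbb P_n$, and
$$
(A\nabla\phi,\nabla\phi)_T=(e,\phi)_T\le\frac{\|e\|_T^2}{(n+1)(n+1+d)}.
$$
For $q\in\mathbb P_{n-1}^d$ we have $\operatorname{div}(Aq)\in\mathbb P_n$, so $(A\nabla\phi,q)_T=0$. Consequently
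$$
\|e\|_T^2=(\mathcal L\phi,w)_T=(A\nabla\phi,g)_T\le\tfrac{h_T}2(A\nabla\phi,\nabla\phi)_T^{1/2}\|g\|_T,
$$
which proves (4).

For any $f\in H^1(T)$ the divergence theorem gives
$$
\int_{\partial T}\omega_Tf^2=d\|f\|_T^2+2(f,x\cdot\nabla f)_T.
$$
For $\phi$ as in (6) we have $x\cdot\nabla\phi-n\phi\in\mathbb P_{n-1}$, and (6) follows. For $f=e$ we may replace $\nabla e$ by $g$, because $x\cdot(\nabla e-g)\in\mathbb P_n$. Since $|x|\le\frac d{d+1}h_T$, (4) yields
$$
\int_{\partial T}\omega_Te^2\le\Big(\frac d{4(d+1)}+\frac d{d+1}\Big)\frac{h_T^2}{n+1}\|g\|_T^2.
$$
The bracket is less than one for $d\le3$. ∎

The next lemma replaces Jensen's inequality.

**Lemma B.** *For every $w\in L^4(T)$,*
$$
J_T(\Pi w)\le N_T(w)+\tfrac12\beta_T\|Qw\|_T^2.
$$

*Proof.* Let $v=\Pi w$, $e=Qw$ and $f=Vv+\kappa v^3$. We may assume $v\ne0$. Since $v^2+2ve\le w^2$,
$$
N_T(v)+\tfrac12(f,e)_T\le\tfrac12(Vv,w)_T+\tfrac\kappa4(v^2,w^2)_T\le N_T(v)^{1/2}N_T(w)^{1/2}.
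$$
Moreover,
$$
\tfrac12|(f,e)_T|=\tfrac12|(Qf,e)_T|\le R_T(v)^{1/2}\big(\tfrac12\beta_T\|e\|_T^2\big)^{1/2}.
$$
The Cauchy–Schwarz inequality in $\mathbb R^2$ now gives
$$
N_T(v)\le\big(N_T(v)+R_T(v)\big)^{1/2}\big(N_T(w)+\tfrac12\beta_T\|e\|_T^2\big)^{1/2}.
$$
Square and divide by $N_T(v)+R_T(v)$. ∎

## 4. Proof of Theorem 1

Let $w\in H_0^1(\Omega)$. Lemma A with $n=k+1$ gives
$$
\|\beta^{1/2}Qw\|^2\le\tfrac14r(w)^2,\qquad s_h(Iw,Iw)\le\sum_T\int_{\partial T}\tau_T(Qw)^2\le\tfrac12r(w)^2. \tag{7}
$$
Since $\|GIw\|^2=\|\nabla w\|^2-r(w)^2$, it follows that
$$
a_h(Iw,Iw)\le\|\nabla w\|^2-\tfrac12r(w)^2. \tag{8}
$$

**(a)** Because $u>0$, we have $\Pi u\ne0$. Let $t=1/\|\Pi u\|\ge1$. Apply Lemma B to $tu$, and then use (7) and (8):
$$
E_h\le\mathcal E_h(tIu)\le\tfrac{t^2}2\big(a_h(Iu,Iu)+\|\beta^{1/2}Qu\|^2\big)+N_\Omega(tu)\le t^4\big(E-\tfrac18r(u)^2\big).
$$
By (7), $t^{-4}=(1-\|Qu\|^2)^2\ge1-r(u)^2/(2\beta_*)$. Hence every $M\in[0,E_h]$ satisfies
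$$
E-M\ge\frac18\Big(1-\frac{4M}{\beta_*}\Big)r(u)^2. \tag{9}
$$
Take $M=\min\{E_h,\beta_*/4\}$.

**(b)** Let $w\in H_0^1(\Omega)$, $v=\Pi w$, $e=Qw$ and $W=W_\rho\ge0$. Only the unresolved part of $Wv$ couples to $e$, an observation also used in [10]. Thus
$$
(Ww,w)\ge(Wv,v)+2(Q(Wv),e)\ge(Wv,v)-\|\beta^{-1/2}Q(Wv)\|^2-\|\beta^{1/2}e\|^2.
$$
For $\mu\le\beta_*$ we have $\mu\|w\|^2\le\mu\|v\|^2+\|\beta^{1/2}e\|^2$. By (7) and (8), $\|\nabla w\|^2\ge a_h(Iw,Iw)+2\|\beta^{1/2}e\|^2$. Together these give
$$
H_\rho(w,w)-\mu\|w\|^2\ge B_\rho(Iw,Iw)-\mu\|\Pi w\|^2.
$$
If $\mu>\lambda_j(\rho)$, the left side is negative definite on a $j$-dimensional space. Then $I$ is injective on that space, and the discrete form has at least $j$ negative eigenvalues. This proves $\mu_j(\rho)\le\lambda_j(\rho)$.

Finally, (1) gives $E\ge\frac12\lambda_1(\rho)-\frac\kappa4\|\rho\|^2\ge L_h(\rho)$. This last step is the convexity argument used in [6]. ∎

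## 5. Proofs of Theorem 2 and Corollary 3

Shape regularity gives $\omega_T\approx h_T$ and $\tau_T\approx\epsilon_T^{-1}$. We always have $\beta_T\ge\epsilon_T^{-2}$.

### 5.1 Consistency

**Lemma C.** *Let $\hat v\in\hat U_h$, and let $\Phi\in H(\operatorname{div};\Omega)$ be piecewise $H^1$. Then*
$$
\|\epsilon^{-1}(1-\Pi_k)v\|\lesssim\|\hat v\|_h, \tag{10}
$$
$$
|\mathcal C(\Phi,\hat v)|\lesssim\|\epsilon(1-\Pi_{k-1})D\Phi\|\,\|\hat v\|_h. \tag{11}
$$
*If in addition $\Phi\in\mathbb P_{k+1}(\mathcal T)^d$, then*
$$
|\mathcal C(\Phi,\hat v)|\lesssim\|(1-\Pi_k)\Phi\|\,\|\hat v\|_h. \tag{12}
$$

*Proof.* On $T$ let $q=(1-\Pi_{k-1})\nabla v\in\mathbb P_k(T)^d$. By (6), $\|q\|_{\partial T}\lesssim\epsilon_T^{-1/2}\|q\|_T$. By (2),
$$
\|q\|_T^2=(G\hat v,q)_T+(\pi_kv-v_{\mathcal F},q\cdot\mathbf n)_{\partial T}.
$$
Hence $\|q\|_T\lesssim\|G\hat v\|_T+\epsilon_T^{-1/2}\|\pi_kv-v_{\mathcal F}\|_{\partial T}$.

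Lemma A with $n=k$ gives $\|(1-\Pi_k)v\|_T\le\epsilon_T\|q\|_T$, which proves (10). It also gives
$$
\|v-\pi_kv\|_{\partial T}\le\|v-\Pi_kv\|_{\partial T}\lesssim\epsilon_T^{1/2}\|q\|_T.
$$
Therefore $\sum_T\epsilon_T^{-1}\|v-v_{\mathcal F}\|_{\partial T}^2\lesssim\|\hat v\|_h^2$.

Now test (2) with $\Pi_k\Phi$, use $(\nabla v,\Pi_k\Phi)_T=(\nabla v,\Phi)_T$, and integrate by parts. Since $\sum_T(v_{\mathcal F},\Phi\cdot\mathbf n)_{\partial T}=0$, we obtain
$$
\mathcal C(\Phi,\hat v)=\sum_T\big(v-v_{\mathcal F},(\Phi-\Pi_k\Phi)\cdot\mathbf n\big)_{\partial T}.
$$
Thus
$$
|\mathcal C(\Phi,\hat v)|\lesssim\|\hat v\|_h\Big(\sum_T\epsilon_T\|\Phi-\Pi_k\Phi\|_{\partial T}^2\Big)^{1/2}.
$$
Estimate (11) follows from (5) with $n=k$, and (12) follows from (6) with $n=k+1$. ∎

*Proof of Theorem 2(c).* We use the following result of Ern, Gudi, Smears and Vohralík [13]. For every $\Phi\in H(\operatorname{div};\Omega)$ there is an $H(\operatorname{div})$-conforming Raviart–Thomas field $\Phi_h\in RT_k\subset\mathbb P_{k+1}(\mathcal T)^d$ with $\operatorname{div}\Phi_h=\Pi_k\operatorname{div}\Phi$ and
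$$
\|\Phi-\Phi_h\|^2\le C_k\sum_T\Big(\min_{q\in RT_k(T)}\|\Phi-q\|_T^2+\epsilon_T^2\|(1-\Pi_k)\operatorname{div}\Phi\|_T^2\Big).
$$
Take $\Phi=\nabla u$. Since $\mathbb P_k(T)^d\subset RT_k(T)$, the right side is at most $C_k(r(u)^2+\operatorname{osc}^2)$. We have
$$
\mathcal C(\nabla u,\hat v)=\mathcal C(\Phi_h,\hat v)+(G\hat v,\nabla u-\Phi_h)+\big((1-\Pi_k)v,(1-\Pi_k)\Delta u\big).
$$
The first claim follows from (10), (12) and $\|(1-\Pi_k)\Phi_h\|\le r(u)+\|\nabla u-\Phi_h\|$.

If $u$ is piecewise $H^{s+1}$, then (4) and (11) give $\eta\lesssim\|\epsilon(1-\Pi_{k-1})D^2u\|$. Applying (4) another $s-1$ times, with the Frobenius norm on derivative tensors, gives
$$
\epsilon_T\|(1-\Pi_{k-1})D^2u\|_T\le\frac{2\,(h_T/2)^s}{(k+1)k\cdots(k+2-s)}\|D^{s+1}u\|_T.
$$
The denominator is at least $((k+1)!)^{s/(k+1)}\ge((k+1)/3)^s$. This proves the second claim. ∎

### 5.2 The linear problem

Fix $\bar\mu=\frac12(\lambda+\lambda_2(u^2))$. Let $\tilde B_\rho$ be the form (3) with its last term doubled, so that $\tilde B_\rho\le B_\rho$ as quadratic forms.

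**Lemma D.** *There are $c_1,c_2>0$ such that, if $\rho\ge0$ and*
$$
\bar\epsilon+\|\epsilon\rho\|_{L^\infty}+\|\rho-u^2\|\le c_1, \tag{13}
$$
*then $\tilde B_\rho(\hat z,\hat z)-\bar\mu\|z\|^2\ge c_2\|\hat z\|_h^2$ for all $\hat z\in\hat U_h$ with $(z,u)=0$.*

*Proof.* Suppose not. Then there are uniformly shape-regular meshes, degrees $k_i$, densities $\rho_i\ge0$ and discrete functions $\hat z_i$ such that the left side of (13) tends to zero and
$$
\|\hat z_i\|_h=1,\qquad(z_i,u)=0,\qquad\limsup_i\big(\tilde B_{\rho_i}(\hat z_i,\hat z_i)-\bar\mu\|z_i\|^2\big)\le0.
$$
Extend $z_i$ and $G\hat z_i$ by zero, and pass to a subsequence along which both converge weakly in $L^2(\mathbb R^d)$. Let $z$ be the limit of $z_i$. By (11),
$$
|(G\hat z_i,\Phi)+(z_i,\operatorname{div}\Phi)|\lesssim\bar\epsilon_i\|D\Phi\|\qquad\text{for all }\Phi\in H^1(\mathbb R^d)^d. \tag{14}
$$
Hence $z\in H^1(\mathbb R^d)$ and $G\hat z_i\rightharpoonup\nabla z$. Since $z$ vanishes outside the Lipschitz domain $\Omega$, we have $z\in H_0^1(\Omega)$.

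To see that $z_i\to z$ strongly, solve $\chi_i-\Delta\chi_i=z_i$ and $\chi-\Delta\chi=z$ in $H^2(\mathbb R^d)$. Then $\chi_i\to\chi$ weakly in $H^2(\mathbb R^d)$, hence strongly in $H^1(\Omega)$. By (14) with $\Phi=\nabla\chi_i$,
$$
\|z_i\|^2=(z_i,\chi_i)+(G\hat z_i,\nabla\chi_i)+O(\bar\epsilon_i)\longrightarrow(z,\chi)+(\nabla z,\nabla\chi)=\|z\|^2.
$$

It follows that $a_h(\hat z_i,\hat z_i)\to1-\|z\|^2$, and $1-\|z\|^2\ge\|\nabla z\|^2$ by weak lower semicontinuity. Also
$$
\|\beta^{-1/2}Q(W_{\rho_i}z_i)\|\le\|\epsilon W_{\rho_i}\|_{L^\infty}\to0.
$$
Along a further subsequence, $\rho_i\to u^2$ and $z_i\to z$ almost everywhere. Fatou's lemma and $(z,u)=0$ give
$$
0\ge1-\|z\|^2+((W_*-\bar\mu)z,z)\ge(\lambda_2(u^2)-\bar\mu)\|z\|^2.
$$
So $z=0$, and the first inequality reads $0\ge1$, a contradiction. ∎

Put $\lambda_\rho=H_\rho(u,u)=\lambda+\kappa(\rho-u^2,u^2)$. We decrease $c_1$ so that (13) also implies $\lambda_\rho\le\bar\mu\le\beta_*$ and $\|\Pi u\|^2\ge\frac12$.

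Every $\hat v\in\hat U_h$ then has a unique decomposition
$$
\hat v=t\,Iu+\hat z,\qquad(z,u)=0. \tag{15}
$$
Since $(z,\Pi u)=(z,u)=0$, we have $\|v\|^2=t^2\|\Pi u\|^2+\|z\|^2$. In particular $t^2\le2\|v\|^2$.

**Lemma E.** *Assume $\rho\ge0$ and (13), and let $\zeta=\eta+\|\rho-u^2\|$. With the decomposition (15),*
$$
\tilde B_\rho(\hat v,\hat v)\ge(\lambda_\rho-C\zeta^2)\|v\|^2+\tfrac{c_2}2\|\hat z\|_h^2.
$$

*Proof.* Write $W=W_\rho$, $e=Qu$ and $\mathcal D(\hat v,\hat y)=\tilde B_\rho(\hat v,\hat y)-\lambda_\rho(v,y)$. The equation for $u$ gives
$$
(W-\lambda_\rho)u=\Delta u+g,\qquad g=\kappa(\rho-u^2)u-(\lambda_\rho-\lambda)u.
$$
Since $u$ is bounded, $\|g\|\lesssim\zeta$. By (7), $\|\epsilon^{-1}e\|\le\eta$. By (13), $\|\epsilon W\|_{L^\infty}\lesssim1$. Hence $\|e\|+\|We\|\lesssim\eta$.

We also have $\|\epsilon Q\Delta u\|\le\operatorname{osc}\le\eta$ and $Q(W\Pi u)=\lambda_\rho e+Q(\Delta u+g-We)$. Therefore
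$$
\|\beta^{-1/2}Q(W\Pi u)\|\lesssim\zeta.
$$

For every $\hat y\in\hat U_h$,
$$
\mathcal D(Iu,\hat y)=\mathcal C(\nabla u,\hat y)+s_h(Iu,\hat y)+\big(g-(W-\lambda_\rho)e,y\big)-2\big(\beta^{-1}Q(W\Pi u),Q(Wy)\big).
$$
The preceding estimates, (7) and $\|\beta^{-1/2}Q(Wy)\|\lesssim\|y\|$ show that $|\mathcal D(Iu,\hat y)|\lesssim\zeta\|\hat y\|_h$.

Next, insert $\Pi u=u-e$ and use $\|\nabla u\|^2+((W-\lambda_\rho)u,u)=0$. Dropping the nonnegative terms $s_h(Iu,Iu)$ and $(We,e)$ gives
$$
\mathcal D(Iu,Iu)\ge-r(u)^2-2(Q\Delta u+g,e)-\lambda_\rho\|e\|^2-2\|\beta^{-1/2}Q(W\Pi u)\|^2\ge-C\zeta^2.
$$
Finally, $\mathcal D(\hat z,\hat z)\ge c_2\|\hat z\|_h^2$ by Lemma D. Altogether,
$$
\mathcal D(\hat v,\hat v)\ge-Ct^2\zeta^2-C|t|\zeta\|\hat z\|_h+c_2\|\hat z\|_h^2.
$$
Young's inequality and $t^2\le2\|v\|^2$ finish the proof. ∎

*Proof of Theorem 2(b).* Since $B_\rho\ge\tilde B_\rho$, Lemmas E and D give, respectively,
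$$
\mu_1(\rho)\ge\lambda_\rho-C\zeta^2,\qquad\mu_2(\rho)\ge\bar\mu. \tag{16}
$$
By (1) with $w=u$, we have $\frac12\lambda_\rho-\frac\kappa4\|\rho\|^2=E-\frac\kappa4\|\rho-u^2\|^2$. Hence $L_h(\rho)\ge E-C\zeta^2$. ∎

### 5.3 The direct bound

We need an elementary fact about a polynomial $v\in\mathbb P_{k+1}(T)$ with $m=\|v\|_{L^\infty(T)}$:
$$
|v|\ge m/2\ \text{ on a set }S\subset T\text{ with }|S|=(2k+2)^{-2d}|T|. \tag{17}
$$
Indeed, let $|v(x_0)|=m$. For $y\in T$, Markov's inequality bounds the derivative of $t\mapsto v(x_0+t(y-x_0))$ on $[0,1]$ by $2(k+1)^2m$. So we can take $S=x_0+(2k+2)^{-2}(T-x_0)$.

**Lemma F.** *If $h^2(k+1)^{d-2}$ is sufficiently small, then for all $T$ and all $v\in\mathbb P_{k+1}(T)$,*
$$
J_T(v)\ge\tfrac12(W_*v,v)_T-\beta_T^{-1}\|Q(W_*v)\|_T^2-\tfrac\kappa4\|u^2\|_T^2.
$$

*Proof.* Let $m=\|v\|_{L^\infty(T)}$. We may assume $\|V\|_{L^\infty}\le\beta_T/4$.

*Case 1: $\kappa m^2\le\beta_T/4$.* From $Vv+\kappa v^3=W_*v+\kappa(v^2-u^2)v$ we get
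$$
R_T(v)\le\beta_T^{-1}\|Q(W_*v)\|_T^2+\tfrac\kappa4\|v^2-u^2\|_T^2.
$$
The claim follows from $J_T\ge N_T-R_T$ and (1) with $\rho=u^2$.

*Case 2: $\kappa m^2>\beta_T/4$.* Now $V+\kappa v^2\le2\kappa m^2$, so $R_T(v)\le4\kappa m^2\beta_T^{-1}N_T(v)$. Hence $N_T(v)+R_T(v)\le8\kappa m^2\beta_T^{-1}N_T(v)$, and
$$
J_T(v)\ge\frac{\beta_TN_T(v)}{8\kappa m^2}\ge\frac{\beta_T\|v^2\|_T^2}{32m^2}.
$$
By (17), $\|v^2\|_T\ge\frac14m^2|S|^{1/2}$. By Cauchy–Schwarz, $\|v^2\|_T\ge|T|^{-1/2}\|v\|_T^2$. Multiplying these two bounds gives
$$
J_T(v)\ge\frac{\beta_T\|v\|_T^2}{128(2k+2)^d}\ge\frac{\|v\|_T^2}{2^{7+d}h^2(k+1)^{d-2}}.
$$
Under the smallness assumption this is at least $\frac12\|W_*\|_{L^\infty}\|v\|_T^2$, which implies the claim. ∎

*Proof of Theorem 2(a).* For small $c_0$, Lemma F applies, (13) holds with $\rho=u^2$, and $\beta_*\ge8E$. Theorem 1(a) then forces $E_h\le E$. Inequality (9) with $M=E_h$ gives $E-E_h\ge r(u)^2/16$.

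Decompose a minimiser $\hat u_h$ as in (15). Lemmas F and E give
$$
E\ge E_h\ge\tfrac12\tilde B_{u^2}(\hat u_h,\hat u_h)-\tfrac\kappa4\|u^2\|^2\ge E-C\eta^2+\tfrac{c_2}4\|\hat z\|_h^2.
$$
Thus $E-E_h\lesssim\eta^2$ and $\|\hat z\|_h\lesssim\eta$.

If $(u_h,u)\ge0$, then $t\ge0$, and
$$
|t-1|\le|t^2-1|=\big|t^2\|Qu\|^2-\|z\|^2\big|\le2\|Qu\|+\|z\|\lesssim\eta.
$$
Since $u_h=t\Pi u+z$ and $G\hat u_h=t\Pi_k\nabla u+G\hat z$, the estimate for the state follows. ∎

*Proof of Corollary 3.* Sobolev's embedding gives $\|v^2-u^2\|+\|v-u\|_{L^6}\lesssim\bar\epsilon^{\,s}$. By (17), quasi-uniformity and $d\le3$,
$$
\tfrac12\|v\|_{L^\infty(T)}-\|u\|_{L^\infty}\le|S|^{-1/6}\|v-u\|_{L^6}\lesssim\Big(\frac{(k+1)^2}h\Big)^{d/6}\frac h{k+1}\lesssim1.
$$
So $v$ is uniformly bounded, and Theorem 2(b) applies to $\rho=v^2$ for small $\bar\epsilon$. With Theorem 2(c) it gives $E-L_h(v^2)\lesssim\bar\epsilon^{\,2s}$. Finally, (1) and the equation for $u$ give
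$$
\mathcal E(v)-E=\tfrac12H_{u^2}(v-u,v-u)-\tfrac\lambda2\|v-u\|^2+\tfrac\kappa4\|v^2-u^2\|^2\lesssim\bar\epsilon^{\,2s}.\qquad∎
$$

## 6. Enclosing the state and the chemical potential

The identity $\lambda=2E+\frac\kappa2\|u^2\|^2$ and a norm bound for the error in $u$ would only enclose $\lambda$ to the order of that bound. To double the order we use an adjoint correction, following the dual weighted residual idea [14], and bound every remainder explicitly.

The operator $-\Delta+V+3\kappa u^2-\lambda$ is positive definite. Indeed, it has compact resolvent, $-\Delta+W_*-\lambda$ is nonnegative, and $2\kappa u^2>0$. Let $\psi_*\in H_0^1(\Omega)$ solve
$$
(-\Delta+V+3\kappa u^2-\lambda)\psi_*=u.
$$
Then $(u,\psi_*)>0$. The function $\psi_*$ enters only the rate in part (c) below.

**Theorem 4.** *Let $v\in H_0^1(\Omega)\cap L^\infty(\Omega)$ with $\|v\|=1$, and put $\nu=H_{v^2}(v,v)$. Suppose that $0\le m_1\le\mu_1(v^2)$ and $\nu<m_2\le\mu_2(v^2)$. Set*
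$$
\theta=\Big(\frac{\nu-m_1}{m_2-m_1}\Big)^{1/2},\qquad K=3m_2^{d/8}\theta.
$$

*(a) For one choice of sign, $\|\pm u-v\|\le2\theta$ and $\|\nabla(\pm u-v)\|\le2\theta\sqrt{m_2}$.*

*(b) Let $\psi\in H_0^1(\Omega)$ satisfy $b:=(v,\psi)-2\theta\|\psi\|>0$, and let $\Phi\in H(\operatorname{div};\Omega)$. Put*
$$
\tilde\lambda=\frac{H_{v^2}(v,\psi)}{(v,\psi)},\qquad \operatorname{res}=\sqrt{m_2}\,\|\nabla\psi-\Phi\|+\|(V+3\kappa v^2-\nu)\psi-\operatorname{div}\Phi-v\|.
$$
*Then*
$$
|\lambda-\tilde\lambda|\le\frac{2\theta\big(\operatorname{res}+\theta+|\tilde\lambda-\nu|\,\|\psi\|\big)+\kappa K^2\big(3\|v\psi\|+K\|\psi\|_{L^4}\big)}b. \tag{18}
$$

*(c) In the setting of Corollary 3, take $m_j=\mu_j(v^2)$. Let $(\psi,\Phi)$ minimise the sum of the squares of the two norms in $\operatorname{res}$ over a finite-dimensional space $Z_h\subset H_0^1\times H(\operatorname{div})$. Let $\xi$ be the distance from $(\psi_*,\nabla\psi_*)$ to $Z_h$ in $H_0^1\times H(\operatorname{div})$. If $\bar\epsilon$ and $\xi$ are sufficiently small, then all hypotheses above hold, $\theta\lesssim\bar\epsilon^{\,s}$, and the right side of (18) is $\lesssim\bar\epsilon^{\,s}(\bar\epsilon^{\,s}+\xi)$. The constants have the same dependence as in Corollary 3.*

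For example, fix $k$ and take $Z_h=X_h\times RT_k$. If $u,\psi_*\in H^{k+2}(\Omega)$ and $\Delta\psi_*\in H^{k+1}(\Omega)$, standard interpolation gives $\xi=O(h^{k+1})$. The enclosure (18) then has width $O(h^{2k+2})$.

*Proof.* Write $H=H_{v^2}$.

**(a)** By (1) with $\rho=v^2$ and $E\le\mathcal E(v)$, we have $H(u,u)\le\nu$. Let $\phi$ be the normalised first eigenfunction of $H$. Choose the signs of $\phi$ and $u$ so that $(v,\phi)\ge0$ and $(u,\phi)\ge0$. A change of sign does not affect the equation for $u$.

For $w\in\{u,v\}$, Theorem 1(b) gives Eckart's classical inequality in the form
$$
\nu\ge H(w,w)\ge m_1(w,\phi)^2+m_2\big(1-(w,\phi)^2\big).
$$
So $u$ and $v$ each make an angle of at most $\arcsin\theta$ with $\phi$. Hence $e=u-v$ satisfies $\|e\|\le2\theta$.

The form $H-m_1(\cdot,\cdot)$ is positive semidefinite, and its values at $u$ and $v$ are at most $\nu-m_1$. Therefore
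$$
\|\nabla e\|^2\le H(e,e)\le4(\nu-m_1)+m_1\|e\|^2\le4m_2\theta^2.
$$

**(b)** Ladyzhenskaya's inequality gives $\|e\|_{L^4}\le\sqrt2\,\|e\|^{1-d/4}\|\nabla e\|^{d/4}\le K$.

Insert $u=v+e$ into $(\nabla u,\nabla\psi)+(Vu+\kappa u^3,\psi)=\lambda(u,\psi)$. Use $(\nabla e,\Phi)+(e,\operatorname{div}\Phi)=0$ and $(e,v)=-\frac12\|e\|^2$. The result is
$$
\begin{aligned}
(\lambda-\tilde\lambda)(u,\psi)={}&(\nabla e,\nabla\psi-\Phi)+\big(e,(V+3\kappa v^2-\nu)\psi-\operatorname{div}\Phi-v\big)\\
&-\tfrac12\|e\|^2-(\tilde\lambda-\nu)(e,\psi)+\kappa(3ve^2+e^3,\psi).
\end{aligned}
$$
Since $(u,\psi)\ge b$, part (a) and Hölder's inequality give (18).

**(c)** Here $u$ is again the positive ground state. We have $|\nu-\lambda|\lesssim\bar\epsilon^{\,s}$. By (16) and the uniform bound on $v$, we have $\bar\mu\le m_2\le\lambda_2(v^2)\lesssim1$. Thus $m_2-m_1\ge m_2-\nu\gtrsim1$ for small $\bar\epsilon$. Since $\nu-m_1=2(\mathcal E(v)-L_h(v^2))$, Corollary 3 gives $\theta\lesssim\bar\epsilon^{\,s}$.

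Consider the bounded linear map
$$
\Lambda(\psi,\Phi)=\big(\nabla\psi-\Phi,\ (V+3\kappa u^2-\lambda)\psi-\operatorname{div}\Phi\big)
$$
from $H_0^1\times H(\operatorname{div})$ to $L^2(\Omega)^{d+1}$. It is an isomorphism, because $\Lambda(\psi,\Phi)=(f_1,f_2)$ is equivalent to
$$
(-\Delta+V+3\kappa u^2-\lambda)\psi=f_2-\operatorname{div}f_1,\qquad\Phi=\nabla\psi-f_1.
$$
It maps $(\psi_*,\nabla\psi_*)$ to $(0,u)$.

Replacing $(u,\lambda)$ by $(v,\nu)$ changes $\Lambda$ by $O(\bar\epsilon^{\,s})$ in operator norm, since $\|v^2-u^2\|_{L^3}\lesssim\bar\epsilon^{\,s}$ and $H_0^1\subset L^6$. The perturbed map therefore has a uniformly bounded inverse. Comparing the least-squares pair with the best approximation of $(\psi_*,\nabla\psi_*)$ in $Z_h$ gives
$$
\operatorname{res}+\|\psi-\psi_*\|_{H^1}\lesssim\bar\epsilon^{\,s}+\xi.
$$
In particular, $\psi$ is bounded in $H^1$, and $b\ge\frac12(u,\psi_*)>0$ for small $\bar\epsilon$ and $\xi$.

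Finally, $(\tilde\lambda-\nu)(v,\psi)=H(v,\psi)-\nu(v,\psi)=O(\bar\epsilon^{\,s})$, as one sees by subtracting the equation for $u$. Inserting these estimates into (18) proves the claim. ∎
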